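\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator\asc{asc}
\DeclareMathOperator\des{des}
\DeclareMathOperator\plat{plat}
\DeclareMathOperator\dasc{dasc}
\DeclareMathOperator\sddes{sddes}
\DeclareMathOperator\fdesp{fdesp}
\DeclareMathOperator\ascpp{ascpp}
\DeclareMathOperator\mdup{mdup}

\newcommand{\m}{\mathbf{m}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}

\title[Gaps of Stirling permutations and partial $\gamma$-positivity]
{Gaps of generalized Stirling permutations and a short proof of partial $\gamma$-positivity}
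\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short counting proof of the theorem of Lin, Ma and Zhang on the partial $\gamma$-positivity of the ascent, descent and plateau polynomials of generalized Stirling permutations, including their combinatorial interpretation of the $\gamma$-coefficients. One application of the multiplication principle reduces the whole theorem to the identity $(1+xt)(1+yt)=1+(x+y)t+xyt^2$. No grammar, group action or bijection with trees is needed. The same argument gives a multivariate refinement and a formula for the $\gamma$-coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi=\pi_1\cdots\pi_m$ be a word of positive integers, and put $\pi_0=\pi_{m+1}=0$. We refer to an index $i$ with $0\le i\le m$ as a {\em gap} of $\pi$, and picture it between $\pi_i$ and $\pi_{i+1}$. This gap is an {\em ascent} if $\pi_i<\pi_{i+1}$, a {\em descent} if $\pi_i>\pi_{i+1}$, and a {\em plateau} if $\pi_i=\pi_{i+1}$. The three kinds of gaps are counted by $\asc(\pi)$, $\des(\pi)$ and $\plat(\pi)$. The purpose of this paper is to simplify the proof of a theorem of Lin, Ma and Zhang~\cite{lmz} about their joint distribution.

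We begin with the words in question. Fix $n\geq1$ and a vector $\m=(m_1,\ldots,m_n)$ of positive integers with sum $m$, and write $[n]=\{1,\ldots,n\}$. An arrangement of the multiset $\{1^{m_1},\ldots,n^{m_n}\}$ is a {\em generalized Stirling permutation} if no two copies of a letter are separated by a smaller letter. These arrangements form the set $\Q_{\m}$, and we put
$$
S_{\m}(x,y,z)=\sum_{\pi\in\Q_{\m}}x^{\asc(\pi)}y^{\des(\pi)}z^{\plat(\pi)}.
$$
The choice $\m=(1,\ldots,1)$ gives ordinary permutations and the bivariate Eulerian polynomials. The choice $\m=(2,\ldots,2)$ gives the Stirling permutations of Gessel and Stanley~\cite{gs}. For general $\m$, see~\cite{br,hv,jkp}.

A further example comes from the work of Gessel, Lin and Zeng~\cite{glz} on Jacobi-Stirling numbers. In the alphabet $\bar1<1<\cdots<\bar n<n$, take two copies of every unbarred letter and one copy each of $n-i$ barred letters. The arrangements satisfying the above condition, for all choices of the barred letters, form the set $\mathcal{JSP}_{n,i}$ of {\em Jacobi-Stirling permutations}.

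A homogeneous polynomial of degree $d$ in $x$ and $y$ is {\em $\gamma$-positive} if it is a nonnegative linear combination of the polynomials $(xy)^j(x+y)^{d-2j}$, $0\le j\le d/2$. Foata and Sch\"utzenberger~\cite{fs} established this property for the Eulerian polynomials, and many later instances are collected in~\cite{ath}. A polynomial in $x,y,z$ is {\em partial $\gamma$-positive} if the coefficient of each power of $z$ is homogeneous and $\gamma$-positive. The starting point of~\cite{lmz} was the following conjecture, which is settled there.

\begin{conjecture}[Ma, Ma and Yeh~\cite{mmy}]\label{conj}
The sum of $x^{\asc(\pi)}y^{\des(\pi)}z^{\plat(\pi)}$ over $\pi\in\mathcal{JSP}_{n,i}$ is partial $\gamma$-positive whenever $n\geq1$ and $0\le i\le n$.
\end{conjecture}

Lin, Ma and Zhang treated every $\m$, and described the coefficients by means of five statistics.

\begin{Def}[Statistics on $\Q_{\m}$, from~\cite{lmz}]
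Call a letter $k$ {\em single} if $m_k=1$ and {\em multiple} otherwise. For $\pi\in\Q_{\m}$, we count the following indices $i\in[m]$.
\begin{itemize}
\item $\dasc(\pi)$ counts the {\em double-ascents}, where $\pi_{i-1}<\pi_i<\pi_{i+1}$.
\item $\sddes(\pi)$ counts the {\em single double-descents}, where $\pi_{i-1}>\pi_i>\pi_{i+1}$ and $\pi_i$ is single.
\item $\fdesp(\pi)$ counts the {\em free descent-plateaux}, where $\pi_{i-1}>\pi_i=\pi_{i+1}$ and $\pi_i$ is the first copy of its letter.
\item $\ascpp(\pi)$ counts the {\em ascent-plateaux}, where $\pi_{i-1}<\pi_i=\pi_{i+1}$, together with the {\em peaks}, where $\pi_{i-1}<\pi_i>\pi_{i+1}$.
\item $\mdup(\pi)$ counts the {\em multiple descents}, which are the descents with $\pi_i$ multiple, together with the {\em unmovable plateaux}, which are the plateaux other than ascent-plateaux and free descent-plateaux.
\end{itemize}
On $\pi=144332511$, for instance, these statistics take the values $1,0,1,2,4$, in the order listed.\footnote{For the word $15565333124411$, which illustrates the definitions in the preprint~\cite{lmz}, they give $\ascpp=3$ and $\mdup=6$ rather than the values printed there. The theorem is not affected.}
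\end{Def}

Here is the theorem that we shall reprove.

\begin{theorem}[Lin, Ma and Zhang~\cite{lmz}]\label{thm:main}
For every $\m$,
$$
S_{\m}(x,y,z)=\sum_{i=0}^{m-1}z^i\sum_{j=1}^{\lfloor\frac{m+1-i}{2}\rfloor}\gamma_{\m,i,j}(xy)^j(x+y)^{m+1-i-2j},
$$
where $\gamma_{\m,i,j}$ is the number of $\pi\in\Q_{\m}$ such that
\begin{equation}\label{eq:gamma}
\sddes(\pi)=\fdesp(\pi)=0,\quad \mdup(\pi)=i,\quad \ascpp(\pi)=j.
\end{equation}
In particular, $S_{\m}(x,y,z)$ is partial $\gamma$-positive.
\end{theorem}

\begin{remark}
Conjecture~\ref{conj} is a consequence. Once the barred letters are chosen, an order-preserving renaming of the letters identifies the corresponding part of $\mathcal{JSP}_{n,i}$ with some $\Q_{\m}$. The length $3n-i$ is the same for all choices, so the expansions are in the same basis and can be added.
\end{remark}

The proof in~\cite{lmz} has two stages: an equidistribution obtained from context-free grammars in five variables, and then a generalized Foata--Strehl action. Yan, Huang and Yang~\cite{yhy} later derived the positivity from an action on ordered labeled trees. The simplest combinatorial treatment we know of is due to Chen, Fu and Yan~\cite{cfy}, who pass to increasing trees by Gessel's bijection, act on the trees by exchanging first and last subtrees, and translate the orbit representatives back into words. Both papers arrive at interpretations different from~\eqref{eq:gamma}. Positivity alone also follows from stability~\cite[Section~3]{lmz}, or quickly from the change of variables $u=xy$, $v=x+y$ in a differential recurrence (see~\cite{mmy} and~\cite[Section~4]{cfy}).

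Our proof replaces both stages of~\cite{lmz} by one count, and obtains the positivity and~\eqref{eq:gamma} together. We attach to each letter of $\pi$ a set recording its gaps, and observe that the number of words with prescribed sets depends only on the sizes of the sets. The two sides of the theorem can then be compared one letter at a time.

The count is of a classical kind. For ordinary permutations it goes back to Fran\c{c}on and Viennot~\cite{fv}, and for $m_1=\cdots=m_n$ it is implicit in the path diagrams of Kuba and Varvak~\cite{kv}; see also~\cite{psz} for increasing trees. Our sets record the positions of the leaves in the Gessel tree of~\cite{jkp,cfy}. Comparing local weights is also how continued fractions yield $\gamma$-expansions of Eulerian polynomials, as in~\cite{sz}. What we add is the observation that this count is enough for all of Theorem~\ref{thm:main}. No result from these papers is assumed.

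Section~\ref{sec:proof} contains the complete proof. Section~\ref{sec:ref} records two by-products.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Gap labels and a product formula}

Give the gap $i$ of $\pi\in\Q_{\m}$ the {\em label} $k_s$, where $k=\max(\pi_i,\pi_{i+1})$ and $s$ is the number of copies of $k$ in $\pi_1\cdots\pi_i$. For $k\in[n]$, let
$$
E_k(\pi)=\{s: \text{some gap of $\pi$ has the label $k_s$}\}\subseteq\{0,1,\ldots,m_k\}.
$$
For example, the gaps of $144332511$ are labeled
$$
1_0,\ 4_0,\ 4_1,\ 4_2,\ 3_1,\ 3_2,\ 5_0,\ 5_1,\ 1_2,\ 1_3,
$$
so its five sets are $\{0,2,3\}$, $\emptyset$, $\{1,2\}$, $\{0,1,2\}$ and $\{0,1\}$.

\begin{lemma}\label{lem:count}
For each $k\in[n]$, let $E_k\subseteq\{0,\ldots,m_k\}$ have $e_k$ elements. The number of $\pi\in\Q_{\m}$ with $E_k(\pi)=E_k$ for all $k$ depends only on $\e=(e_1,\ldots,e_n)$. This number $N(\e)$ is zero unless $e_1+\cdots+e_n=m+1$, in which case
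\begin{equation}\label{eq:N}
N(\e)=\prod_{k=1}^{n}\Bigl(1+\sum_{\ell<k}(m_\ell-e_\ell)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The copies of the largest letter of a generalized Stirling permutation are consecutive, and they may occupy any gap of the remaining word. So we obtain each element of $\Q_{\m}$ exactly once by starting from the empty word, whose only gap is labeled $0_0$, and inserting the block $k^{m_k}$ into some gap at step $k=1,\ldots,n$. Step $k$ erases the label of the chosen gap, creates the labels $k_0,\ldots,k_{m_k}$, and changes no other label. In particular, the $m+1$ final labels are distinct, so we may assume that $e_1+\cdots+e_n=m+1$.

Call the labels $k_s$ with $k\in[n]$ and $s\in E_k$ {\em reserved}. There are $m+1$ of them, so they are precisely the final labels if and only if no step erases a reserved label. If none has been erased before step $k$, then the current word has $1+\sum_{\ell<k}m_\ell$ gaps, of which $\sum_{\ell<k}e_\ell$ carry reserved labels. The number of choices at step $k$ is therefore the $k$th factor of~\eqref{eq:N}, whatever the earlier choices were.
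\end{proof}

\subsection{Two weightings of the labels}

All the statistics in Theorem~\ref{thm:main} can be read from the labels.

\begin{lemma}\label{lem:stat}
Let $\pi\in\Q_{\m}$.
\begin{enumerate}
\item[(a)] A gap labeled $k_s$ is an ascent if $s=0$, a descent if $s=m_k$, and a plateau otherwise. It is counted by $\mdup(\pi)$ if and only if $s\geq2$.
\item[(b)] The numbers of letters $k$ for which $E_k(\pi)\cap\{0,1\}$ equals $\{0,1\}$, $\{0\}$ and $\{1\}$ are $\ascpp(\pi)$, $\dasc(\pi)$ and $\sddes(\pi)+\fdesp(\pi)$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
By the definition of $\Q_{\m}$, an entry with a smaller left neighbor is the first copy of its letter, and an entry with a smaller right neighbor is the last.

(a) It follows that an ascent has $s=0$ and a descent has $s=m_k$, while a plateau clearly has $0<s<m_k$. A descent is thus multiple exactly when $s\geq2$. A plateau $i$ is an ascent-plateau or a free descent-plateau exactly when $\pi_i$ is a first copy, so it is unmovable exactly when $s\ge2$.

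(b) Every index counted by one of these four statistics is the position of a first copy. Let $\pi_p$ be the first copy of $k$. By~(a), the label $k_0$ can occur only at the gap $p-1$, and $k_1$ only at the gap $p$. They do occur if and only if $\pi_{p-1}<k$ and $k\geq\pi_{p+1}$, respectively. Since $\pi_{p-1}\neq k$, and since $k>\pi_{p+1}$ forces $k$ to be single, the possibilities are as follows.
\begin{center}
\begin{tabular}{c|c|l}
neighbors of $\pi_p$ & $E_k(\pi)\cap\{0,1\}$ & $p$ is counted by\\ \hline
$\pi_{p-1}<k\geq\pi_{p+1}$ & $\{0,1\}$ & $\ascpp$\\
$\pi_{p-1}<k<\pi_{p+1}$ & $\{0\}$ & $\dasc$\\
$\pi_{p-1}>k\geq\pi_{p+1}$ & $\{1\}$ & one of $\sddes$, $\fdesp$\\
$\pi_{p-1}>k<\pi_{p+1}$ & $\emptyset$ & none of the four
\end{tabular}
\end{center}
This proves~(b).
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Suppose that, for each $k\in[n]$, every subset $E$ of $\{0,\ldots,m_k\}$ has been given a weight $w_k(E)$. Put $W_k(t)=\sum_Ew_k(E)t^{|E|}$. Grouping the words $\pi$ according to their sets $E_k(\pi)$, we get from Lemma~\ref{lem:count} that
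\begin{equation}\label{eq:key}
\sum_{\pi\in\Q_{\m}}\prod_{k=1}^nw_k(E_k(\pi))=\sum_{\e}N(\e)\prod_{k=1}^n[t^{e_k}]W_k(t),
\end{equation}
where $0\le e_k\le m_k+1$ and $[t^e]$ extracts the coefficient of $t^e$. Hence the left-hand side depends on the weights only through the polynomials $W_k(t)$. We make two choices of weights.

First, give the element $0$ the weight $x$, the element $m_k$ the weight $y$, and all other elements the weight $z$, and let $w_k(E)$ be the product of the weights of the elements of $E$. Then
$$
W_k(t)=(1+xt)(1+yt)(1+zt)^{m_k-1},
$$
and by Lemma~\ref{lem:stat}(a) the left-hand side of~\eqref{eq:key} is $S_{\m}(x,y,z)$.

Second, let $w_k(E)$ be $z^{|E\setminus\{0,1\}|}$ multiplied by $xy$, $x+y$, $0$ or $1$, according as $E\cap\{0,1\}$ is $\{0,1\}$, $\{0\}$, $\{1\}$ or $\emptyset$. Then
$$
W_k(t)=\bigl(1+(x+y)t+xyt^2\bigr)(1+zt)^{m_k-1},
$$
which is the same polynomial as before. So the left-hand side of~\eqref{eq:key} is again $S_{\m}(x,y,z)$. By Lemma~\ref{lem:stat}, this says that
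\begin{equation}\label{eq:exp}
S_{\m}(x,y,z)=\sum_{\pi\in\widetilde{\Q}_{\m}}(xy)^{\ascpp(\pi)}(x+y)^{\dasc(\pi)}z^{\mdup(\pi)},
\end{equation}
where $\widetilde{\Q}_{\m}=\{\pi\in\Q_{\m}:\sddes(\pi)=\fdesp(\pi)=0\}$.

Finally, let $\pi\in\widetilde{\Q}_{\m}$ have $\mdup(\pi)=i$ and $\ascpp(\pi)=j$. Counting its $m+1$ labels by Lemma~\ref{lem:stat} gives $\dasc(\pi)=m+1-i-2j$. Also $j\geq1$, because the first copy of $n$ is counted by $\ascpp$. Thus $i$ and $j$ lie in the stated ranges, and~\eqref{eq:exp} is the required expansion.
\end{proof}

\section{Refinements}\label{sec:ref}

Since the weights were compared separately for each letter, different letters may carry different variables, in the manner of Haglund and Visontai~\cite{hv}. Write $\mathcal{A}(\pi)$, $\mathcal{D}(\pi)$ and $\mathcal{P}(\pi)$ for the sets of ascents, descents and plateaux of $\pi$. Write $\mathrm{Ascpp}(\pi)$, $\mathrm{Dasc}(\pi)$ and $\mathrm{Mdup}(\pi)$ for the sets of indices counted by the corresponding statistics.

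\begin{corollary}
For every $\m$,
\begin{multline*}
\sum_{\pi\in\Q_{\m}}\ \prod_{i\in\mathcal{A}(\pi)}x_{\pi_{i+1}}\prod_{i\in\mathcal{D}(\pi)}y_{\pi_i}\prod_{i\in\mathcal{P}(\pi)}z_{\pi_i}\\
=\sum_{\pi\in\widetilde{\Q}_{\m}}\ \prod_{i\in\mathrm{Ascpp}(\pi)}x_{\pi_i}y_{\pi_i}\prod_{i\in\mathrm{Dasc}(\pi)}(x_{\pi_i}+y_{\pi_i})\prod_{i\in\mathrm{Mdup}(\pi)}z_{\pi_i}.
\end{multline*}
\end{corollary}

\begin{proof}
In the proof of~\eqref{eq:exp}, replace $x,y,z$ by $x_k,y_k,z_k$ in both definitions of $w_k$.
\end{proof}

So far only the existence of $N(\e)$ has been used. Its value~\eqref{eq:N} gives a formula for the $\gamma$-coefficients.

\begin{corollary}
For every $\m$,
$$
\sum_{i,j}\gamma_{\m,i,j}z^iu^j=\sum_{\e}N(\e)\prod_{k=1}^n[t^{e_k}]\bigl((1+t+ut^2)(1+zt)^{m_k-1}\bigr),
$$
where $\e$ ranges over the integer vectors with $0\le e_k\le m_k+1$ and sum $m+1$.
\end{corollary}

\begin{proof}
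Apply~\eqref{eq:key} to the second choice of weights, with $u$ in place of $xy$ and $1$ in place of $x+y$.
\end{proof}

For example, when $\m=(2,2)$ only $\e=(2,3)$ contributes, and the formula gives $(u+z)uz=u^2z+uz^2$. The two terms correspond to the two elements $1122$ and $1221$ of $\widetilde{\Q}_{\m}$, and indeed $S_{\m}(x,y,z)=(xy)^2z+xy(x+y)z^2$.

\end{document}
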